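\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\FI}{\mathbf{FI}}
\newcommand{\FS}{\mathbf{FS}}
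\newcommand{\FSop}{\mathbf{FS}^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fun}{Fun}

\title[Divided powers in several variables and $\FSop$-modules]{Divided power algebras in several variables\\ and the cohomology of $\FSop$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the divided power algebra in $d$ variables together with the operators that substitute one divided power series into all of the variables at once. This algebra is not coherent over $\bZ_{(p)}$ when $d=2$. We show that it is nevertheless noetherian with respect to these operators, for all $d$ and over any noetherian local ring of residue characteristic $p$. We use this to solve a problem of Nagpal and Snowden: to extend Nakaoka's stability theorem to finitely generated $\FSop$-modules $M$. For fixed $t$, the groups $\rH^t(S_n,M_n)$ are generated by finitely many classes under natural operations. Over a field of characteristic $p$ their dimensions need not be quasi-polynomial in $n$, but the generating function is always a polynomial in the lacunary series $\sum_e z^{jp^e}$ with rational functions as coefficients. We determine the span of these generating functions exactly. By contrast, we show that the dimension of $\rH_t(S_n,M_n)$ is always eventually quasi-polynomial.
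\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a commutative ring $\bk$, and write $\bD$ for the divided power algebra over $\bk$ in one variable. It has a basis $x^{[0]},x^{[1]},\ldots$ whose elements multiply as the fractions $x^n/n!$ do. This ring is rarely noetherian, but Nagpal and Snowden \cite{dp} proved that it is coherent when $\bk$ is noetherian, and they used this in \cite{periodicity} to control the cohomology of symmetric groups with coefficients in an $\FI$-module. Their theory stops at one variable. The ring $\bD^{\otimes 2}$ is not coherent over $\bZ_{(p)}$, and they leave open what could take the place of coherence \cite[\S 1.4, \S 4.6]{dp}.

In this paper we find a finiteness property that holds in any number of variables. Consider the generic change of coordinate
\[
\varphi(x)=x+\xi_2x^{[2]}+\xi_3x^{[3]}+\cdots .
\]
For $f\in\bD^{\otimes d}$ we can expand
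\[
f(\varphi(x_1),\ldots,\varphi(x_d))=\sum_{\mu}\mu\cdot\tau_{\mu}(f),
\]
where $\mu$ runs over the monomials in the $\xi_j$. This makes $\bD^{\otimes d}$ a graded module over the free algebra $\Phi$ on the operators $\tau_\mu$ with $\mu\ne1$. We show that its submodules are tightly constrained, and we apply this to coefficient systems for the symmetric groups that grow exponentially.

\subsection{Summary of results}

Fix a prime $p$. For $b\ge1$ and $d\ge0$ put
\[
\lambda_b(z)=\sum_{0\le e_1\le\cdots\le e_b}z^{p^{e_1}+\cdots+p^{e_b}},\qquad (z)_d=(1-z)(1-z^2)\cdots(1-z^d).
\]
The {\bf lacunary ring} is the subring $\bL=\bZ[z,\lambda_1,\lambda_2,\ldots]$ of $\bZ[\![z]\!]$. It contains the value of every integral symmetric function at $z,z^p,z^{p^2},\ldots$, and $\bL\otimes\bQ$ is generated by $z$ and the series $\lambda_1(z^j)=\sum_{e\ge0}z^{jp^e}$. Our first result is an analog of Hilbert's theorems on ideals in a polynomial ring.

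\begin{theorem}\label{intro:basis}
Let $\bk$ be a noetherian local ring of residue characteristic $p$.
\begin{enumerate}
\item The $\Phi$-module $\bD^{\otimes d}$ is noetherian.
\item If $\bk$ is a field then the Hilbert series of every submodule lies in $(z)_d^{-1}\bL$.
\end{enumerate}
\end{theorem}

Part (a) fails over $\bZ$, see Remark~\ref{rmk:Z}.

We next turn to cohomology. Let $\FS$ be the category of finite sets and surjections. An {\bf $\FSop$-module} is a contravariant functor $M$ from $\FS$ to $\bk$-modules. Its value $M_n$ on $[n]=\{1,\ldots,n\}$ is a representation of $S_n$. We show that
\[
\Gamma^t(M)=\bigoplus_{n\ge0}\rH^t(S_n,M_n)
\]
is naturally a $\Phi$-module: the operator $\tau_\mu$ splits some of the $n$ points into blocks, and then transfers to the larger symmetric group. The following is our main theorem.

\begin{theorem}\label{intro:main}
Let $\bk$ be a noetherian local ring of residue characteristic $p$, let $M$ be a finitely generated $\FSop$-module over $\bk$, and let $t\ge0$.
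\begin{enumerate}
\item The $\Phi$-module $\Gamma^t(M)$ is noetherian, and in particular finitely generated.
\item If $\bk$ is a field and $\dim M_n=o((d+1)^n)$ then
\[
(z)_d\cdot\sum_{n\ge0}\dim\rH^t(S_n,M_n)\,z^n\ \in\ \bL.
\]
\end{enumerate}
\end{theorem}

The growth condition in (b) holds whenever $M$ is generated in degrees $\le d$. Multiplying by $(z)_d$ amounts to applying a linear recurrence whose solutions are quasi-polynomials of degree less than $d$. Theorem~\ref{intro:main} says that this recurrence holds in a stable range, provided that the range is measured by the digits of $n$ instead of by its size:

\begin{corollary}\label{intro:cor}
In the setting of Theorem~\ref{intro:main}(b), put $a(n)=\dim\rH^t(S_n,M_n)$ and write $(z)_d=\sum_i c_iz^i$. Then $\sum_ic_i\,a(n-i)=0$ whenever the sum of the base $p$ digits of $n$ is sufficiently large. Moreover, the sequence $a(n)$ is $p$-regular in the sense of \cite{AS}.
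\end{corollary}

The condition on digits cannot be replaced by $n\gg0$. Already for $t=0$ there is a module with $a(n)=n-1$ when $n$ is a power of $p$ and $a(n)=n-2$ for all other $n\ge2$ (Example~\ref{ex:K}). In fact, no smaller ring than ours will do:

\begin{theorem}\label{intro:sharp}
Let $\bk$ be a field of characteristic $p$. The Hilbert series of the $\Gamma^t(M)$, for $M$ finitely generated and $t\ge0$, span the ring $\bigcup_{d}(z)_d^{-1}\bL$ as an abelian group. Those with $t=0$ already span it.
\end{theorem}

Finally, we treat homology, where the lacunary series do not appear.

\begin{theorem}\label{intro:hom}
Let $M$ be a finitely generated $\FSop$-module over a field of characteristic $p$ and let $t\ge0$. Then $\dim\rH_t(S_n,M_n)$ agrees with a quasi-polynomial in $n$ for $n\gg0$.
\end{theorem}

\subsection{Motivation}

Nakaoka \cite{nakaoka} proved that $\rH^t(S_n,\bk)$ does not depend on $n$ for $n\gg0$. Nagpal \cite{thesis} showed that with coefficients in a finitely generated $\FI$-module the dimensions are eventually periodic. The paper \cite{dp} was written to explain this periodicity, and the same method was later applied to finite general linear groups \cite{NSS}.

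Finitely generated $\FI$-modules grow polynomially. Many natural sequences of representations grow exponentially and form finitely generated $\FSop$-modules instead. Examples come from moduli spaces of stable curves \cite{Mgn}, Kazhdan--Lusztig polynomials of braid matroids \cite{PY}, and resonance arrangements \cite{PR}. In \cite[\S 1.6]{periodicity}, Nagpal and Snowden ask whether Nakaoka's theorem extends to finitely generated $\FSop$-modules, in cohomology and in homology. Literal stability is too much to expect, since the invariants of a projective module can grow polynomially, and so the problem is to find the correct statement. Theorems~\ref{intro:main}, \ref{intro:sharp} and~\ref{intro:hom} provide it.

\subsection{Relation to other work}

In characteristic~$0$ only $t=0$ matters, invariants agree with coinvariants, and quasi-polynomiality follows from the results of Tosteson \cite{tosteson}. As far as we know, there was no general result in positive characteristic, even for $t=0$.

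The characteristic~$0$ analog of Theorem~\ref{intro:basis} concerns vector fields acting on a polynomial ring. It is due to Sam--Snowden--Tosteson \cite{SST} and Feigin--Kanel-Belov--Khoroshkin \cite{FKK}, and the Hilbert series there are rational. Our proof shares its outline with that of \cite{FKK}: one inducts on the number of tensor factors by restricting to diagonals, using an Artin--Rees lemma. Lemma~\ref{lem:typeII} below is an analog of their theorem that non-zero submodules of certain symmetric powers contain all multiples of a power of the Vandermonde determinant. Three things are different in characteristic $p$. The ring $\bD^{\otimes d}$ is not noetherian, the conormal modules of the diagonals have infinite rank, and Frobenius twists appear as Tate cohomology.

The conormal modules bring in the tensor powers of $\bD_+/\bD_+^2$, which is essentially the unstable module $F(1)$ over the Steenrod algebra. It is classical that these are noetherian and live in degrees of bounded digit sum \cite{schwartz}, and our use of symmetric group invariants in \S\ref{s:basis} resembles Kuhn's description of the Krull filtration of unstable modules \cite{kuhn}. A different equivariant theory of multivariate divided powers, for the general linear group, is developed in \cite{ganapathy}.

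\subsection{Notation and terminology}

Unless we say otherwise, $\bk$ is a field of characteristic $p$. Graded modules live in non-negative degrees, and submodules are always graded. We write $h_B(z)$ for the Hilbert series of $B$, and $B[n]$ for $B$ with its degrees raised by $n\ge0$. We say that $B$ is {\bf built from} a class of modules if it has a finite filtration whose graded pieces are subquotients of shifts of modules in the class. We write $\bD_+$ for the augmentation ideal of $\bD$, $\gamma_n$ for the divided power operations, and $f'=\partial f$ for the derivation given by $\partial x^{[n]}=x^{[n-1]}$.

We let $P_a$ be the projective $\FSop$-module whose value on $X$ has as basis the surjections $X\to[a]$. We freely use the theorem of Sam and Snowden \cite[Corollary~8.1.3]{catgb} that over a noetherian ring every submodule of a finitely generated $\FSop$-module is finitely generated.

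\subsection{Outline}

We introduce $\Phi$-modules in \S\ref{s:phi}, and prove a more general form of Theorem~\ref{intro:basis} over fields in \S\ref{s:basis}. In \S\ref{s:embed} we compare an arbitrary $\FSop$-module with some explicit ones. These results are combined in \S\ref{s:coh}, which also treats local rings and gives two applications. Theorem~\ref{intro:hom} is proved in \S\ref{s:hom}, independently of the rest. Some questions are collected in \S\ref{s:prob}.

\section{$\Phi$-modules}\label{s:phi}

\subsection{Definitions}\label{ss:defs}

Give $\xi_j$ degree $j-1$, and put $\xi_1=1$. A {\bf $\Phi$-module} is a graded $\bk$-module $B$ with an operator $\tau_\mu$ of degree $\deg(\mu)$ for each monomial $\mu$ in $\xi_2,\xi_3,\ldots$, subject only to $\tau_1=\id$. We record the operators in the formal series
\[
\varphi^*b=\sum_\mu\mu\cdot\tau_\mu(b).
\]
The tensor product of two $\Phi$-modules is defined by $\varphi^*(b\otimes w)=\varphi^*b\otimes\varphi^*w$. A finite dimensional $\Phi$-module is built from the trivial module $\bk$, as one sees by filtering by degree.

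We will produce elements of submodules by specializing $\varphi$. Let $g_1,\ldots,g_n$ lie in the span of $x^{[2]},x^{[3]},\ldots$, and put
\begin{equation}\label{eq:psi}
\psi=x+s_1g_1+\cdots+s_ng_n,
\end{equation}
where the $s_l$ are indeterminates. Replacing each $\xi_j$ in $\varphi^*b$ by the coefficient of $x^{[j]}$ in $\psi$ gives a power series $\psi^*b$ in the $s_l$. Each coefficient of $\psi^*b$ is a finite linear combination of the $\tau_\mu(b)$, and so lies in the submodule generated by $b$.

\begin{lemma}\label{lem:colon}
If $N$ is a submodule of $B\otimes W$ then $\{w\in W\mid B\otimes w\subset N\}$ is a submodule of $W$.
\end{lemma}

\begin{proof}
Suppose $B\otimes w\subset N$. Since $\tau_\mu(b\otimes w)=\sum_{\mu'\mu''=\mu}\tau_{\mu'}(b)\otimes\tau_{\mu''}(w)$, induction on $\deg(\mu)$ gives $B\otimes\tau_\mu(w)\subset N$.
\end{proof}

\subsection{Examples}

For $a\ge0$, the {\bf density module} $\bD\,dx^a$ has basis $x^{[n]}dx^a$, in degree $n+a$, and
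\[
\varphi^*(x^{[n]}dx^a)=\gamma_n(\varphi)\,(\varphi')^a\,dx^a.
\]
The multiplication maps $\bD\,dx^a\otimes\bD\,dx^b\to\bD\,dx^{a+b}$ are $\Phi$-linear. We have isomorphisms
\begin{equation}\label{eq:iso}
\bD=\bk\oplus\bD_+,\qquad\bD\,dx\cong\bD_+,\qquad\bD\,dx^{a+p}\cong(\bD\,dx^a)[p].
\end{equation}
The second comes from the chain rule. The third holds because $p$th powers vanish on $\bD_+$, so that $(\varphi')^p=1$.

For $e\ge0$, the {\bf $e$th twist} $B^{(e)}$ of a $\Phi$-module $B$ is the same vector space, with degrees multiplied by $p^e$ and with $\varphi^*$ replaced by $\sum_\mu\mu^{p^e}\tau_\mu$. Twisting commutes with tensor products and does not change the lattice of submodules.

Put $F=\bD_+/\bD_+^2$. Since $\bD\cong\bk[y_0,y_1,\ldots]/(y_e^p)$ with $y_e=x^{[p^e]}$, the classes $\epsilon_e$ of the $x^{[p^e]}$ form a basis of $F$. We have $\gamma_q(\varphi)\equiv\sum_j\xi_j^q\gamma_q(x^{[j]})$ modulo $\bD_+^2$, and $\gamma_q(x^{[j]})=\prod_{i=1}^q\binom{ij-1}{j-1}\cdot x^{[qj]}$. The last product is $1$ in $\bk$ when $j$ is a power of $p$. Therefore
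\begin{equation}\label{eq:F}
\varphi^*\epsilon_e=\sum_{f\ge0}\xi_{p^f}^{p^e}\,\epsilon_{e+f}.
\end{equation}
We may thus identify $F^{(m)}$ with the submodule of $F$ spanned by the $\epsilon_e$ with $e\ge m$. It has finite codimension.

\subsection{Tame modules}

\begin{definition}
A $\Phi$-module is {\bf $d$-tame} if it is noetherian and the Hilbert series of each of its submodules lies in $(z)_d^{-1}\bL$.
\end{definition}

The Hilbert series make sense here because the graded pieces of $\Phi$ are finite dimensional.

\begin{proposition}\label{prop:tame}
A module built from $d$-tame modules is $d$-tame. If $B$ is $d$-tame then $B$ is $(d+1)$-tame and $B^{(e)}$ is $p^ed$-tame.
\end{proposition}

\begin{proof}
Only the statement about twists needs comment. The ring $\bL$ is stable under $z\mapsto z^p$ because $\lambda_b(z^p)=\lambda_b(z)-z\lambda_{b-1}(z)$, where $\lambda_0=1$. Also $(z^p)_d$ divides $(z)_{pd}$.
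\end{proof}

We will also use that $(z)_i(z)_j$ divides $(z)_{i+j}$ in $\bZ[z]$, the quotient being a Gaussian binomial coefficient.

\subsection{Diagonals}\label{ss:diag}

Let $A=\bD^{\otimes r}$ with $r\ge1$, and call the variables $x_1,\ldots,x_r$. Let $I_i\subset A$ be the kernel of the map that sets $x_i=0$, and let $I_{ij}$ be the kernel of the map that sets $x_i=x_j$. We call these the {\bf diagonal ideals}, and we let $J$ be the product of all of them. They are $\Phi$-submodules, and hence so are their products. Fix $a_1,\ldots,a_r\ge0$ and put $\omega=dx_1^{a_1}\cdots dx_r^{a_r}$, so that $A\omega=\bigotimes_i\bD\,dx^{a_i}$.

\begin{proposition}\label{prop:diag}
For any $m$, the module $A\omega/J^m\omega$ is built from tensor products of $r-1$ density modules and a tensor power of $F$.
\end{proposition}

We need a substitute for the Artin--Rees lemma.

\begin{lemma}\label{lem:AR}
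If $K_1,\ldots,K_s$ are diagonal ideals, not necessarily distinct, then $\bigcap_kK_k^{ps}\subset K_1\cdots K_s$.
\end{lemma}

\begin{proof}
Conca and Herzog \cite[Lemma~3.2]{CH} show that if $\fa_1,\ldots,\fa_s$ are ideals generated by linear forms in a polynomial ring over a field then $\fa_1\cdots\fa_s=\bigcap_T(\sum_{k\in T}\fa_k)^{|T|}$, where $T$ runs over the non-empty subsets of $[s]$. (This identity can be checked after extending the field.) In particular, $\bigcap_k\fa_k^s\subset\fa_1\cdots\fa_s$.

Let $R=\bk[y_1,\ldots,y_r]/(y_i^p)$. Then $A$ is the union of the rings $R^{\otimes n}$, where the factor indexed by $e\ge0$ is generated by the $x_i^{[p^e]}$. The ideal $K_k$ is generated by the copies, in the various factors, of an ideal $W_k\subset R$ of the form $(y_i)$ or $(y_i-y_j)$. Let $f\in\bigcap_kK_k^{ps}$. As $W_k^p=0$, for $n$ large and each $k$ we can write $f$ as a sum of pure tensors in $R^{\otimes n}$ that have at least $s$ factors in $W_k$.

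Now regard $R^{\otimes n}$ as the part of multidegree $(1,\ldots,1)$ in the polynomial ring $\Sym(R^{\oplus n})$, and let $\fa_k$ be generated by $W_k^{\oplus n}$. Then $f\in\bigcap_k\fa_k^s$, and so $f\in\fa_1\cdots\fa_s$. Thus $f$ is a sum of pure tensors having factors from $W_1,\ldots,W_s$ in $s$ distinct positions. Such tensors belong to $K_1\cdots K_s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:diag}]
By the lemma, $A\omega/J^m\omega$ is a subquotient of $\bigoplus_IA\omega/I^n\omega$ for some $n$, where $I$ runs over the diagonal ideals. It is therefore enough to treat $I^k\omega/I^{k+1}\omega$. If $I=I_i$ then this is a quotient of $F^{\otimes k}[a_i]\otimes\bigotimes_{j\ne i}\bD\,dx^{a_j}$, as required.

Suppose $I=I_{12}$. The other factors play no role, so we take $r=2$. Put $x=x_1$ and $y=x_2-x_1$. Then $A$ is the divided power algebra on $x$ and $y$, and $I/I^2$ is a free module over $A/I=\bD$ with basis the $y^{[q]}$, for $q=1,p,p^2,\ldots$. Taylor's formula gives $\varphi^*y=\sum_{j\ge1}(\partial^j\varphi)(x)\,y^{[j]}$. The computation that gave \eqref{eq:F} now gives
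\[
\varphi^*y^{[q]}\equiv\sum_{f\ge0}(\partial^{p^f}\varphi)(x)^q\,y^{[qp^f]}\pmod{I^2}.
\]
For $q>1$ we have $(\partial^j\varphi)(x)^q=\xi_j^q$. We thus have an exact sequence of $\Phi$-modules
\[
0\to\bD\otimes F^{(1)}\to I/I^2\to\bD\,dx\to0
\]
which is split exact as a sequence of $\bD$-modules. The module $I^k\omega/I^{k+1}\omega$ is a quotient of the tensor product over $\bD$ of $\bD\,dx^{a_1+a_2}$ and $k$ copies of $I/I^2$. It is therefore built from the modules $\bD\,dx^{a_1+a_2+k-b}\otimes F^{\otimes b}$ with $0\le b\le k$.
\end{proof}

\section{The basis theorem}\label{s:basis}

\subsection{Statement of results}

A {\bf standard module} is a $\Phi$-module of the form
\[
(\bD\,dx^{a_1})^{(e_1)}\otimes\cdots\otimes(\bD\,dx^{a_s})^{(e_s)}\otimes F^{\otimes b}.
\]
Its {\bf weight} is $p^{e_1}+\cdots+p^{e_s}$ and its {\bf size} is the pair $(s,b)$. We order sizes lexicographically.

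\begin{theorem}\label{thm:tame}
A standard module of weight $d$ is $d$-tame.
\end{theorem}

This contains Theorem~\ref{intro:basis} for fields. The idea of the proof is that a non-zero submodule must be large, so large that the quotient by it is controlled by standard modules of smaller size. This is false as stated, because equal tensor factors can be permuted, and so we keep track of these permutations.

We fix the following notation. Let $B=V_1\otimes\cdots\otimes V_r$, with $r\ge1$, be of one of two types:
\begin{itemize}
\item {\it Type I:} each $V_i$ is $F$. For $m\ge1$ we put $B\langle m\rangle=(F^{(m)})^{\otimes r}$.
\item {\it Type II:} each $V_i$ is either $\bD\,dx^{a_i}$ with $2\le a_i\le p-1$, or else $\bD_+$, in which case we set $a_i=0$. For $m\ge1$ we put $B\langle m\rangle=J^m\omega$, in the notation of \S\ref{ss:diag}.
\end{itemize}
Let $G\subset S_r$ be the group of permutations $\sigma$ with $V_{\sigma(i)}=V_i$ for all $i$. It acts on $B$ and preserves the submodules $B\langle m\rangle$. An {\bf equivariant module} is a $\Phi$-module $W$ with a commuting action of $G$. For such a module we put
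\[
X(W)=(B\otimes W)^G,
\]
and we let $\Nm\colon B\otimes W\to X(W)$ be the norm map $\sum_{\sigma\in G}\sigma$.

\subsection{Invariants and norms}

\begin{lemma}\label{lem:inv}
Let $W$ be an equivariant module.
\begin{enumerate}
\item Suppose $W$ is $k$-tame. Then $h_{X(W)}$ lies in $(z)_k^{-1}\bL$ in type~I, and in $(z)_{k+r}^{-1}\bL$ in type~II.
\item The module $X(W)/\Nm(B\otimes W)$ is built from modules $V_{i_1}^{(e_1)}\otimes\cdots\otimes V_{i_l}^{(e_l)}\otimes W$ with $l<r$ and $p^{e_1}+\cdots+p^{e_l}=r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $G$ permutes the monomial basis of $B$, and the stabilizer $K$ of a basis vector $v$ is a Young subgroup. As a graded vector space, $X(W)$ is the direct sum of the spaces $\tr_K^G(v\otimes W^K)\cong W^K[\deg v]$, where $v$ runs over orbit representatives and $\tr$ is the transfer.

(a) Grouping the orbits by the conjugacy class of $K$ in $G$ gives $h_{X(W)}=\sum_Km_Kh_{W^K}$. Here $m_K$ is a product of monomial symmetric functions of total degree $r$. There is one for each module $V$ occurring among the $V_i$, and it is evaluated at the powers $z^n$ with $V_n\neq 0$, where $V_n$ now denotes the degree $n$ piece of $V$. In type~I this shows $m_K\in\bL$. In type~II the powers form a progression $z^c,z^{c+1},\ldots$, at which the $j$th complete symmetric function takes the value $z^{cj}/(z)_j$. Since the complete symmetric functions generate all symmetric functions over $\bZ$, we find $m_K\in(z)_r^{-1}\bZ[z]$. As $W^K$ is a submodule of $W$, the claim follows.

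(b) The module $X(W)$ is the sum of the images of the $\Phi$-linear maps $\tr_K^G\colon B^K\otimes W^K\to X(W)$, and these carry $\Nm_K(B)\otimes W^K$ into $\Nm(B\otimes W)$. So it is enough to analyze $B^K/\Nm_K(B)$.

Let $V$ be one of the $V_i$, and put $\Div^n(V)=(V^{\otimes n})^{S_n}$. Under the shuffle product, which is $\Phi$-linear, $\bigoplus_n\Div^n(V)$ is the divided power algebra on $V$. Let $\fa$ be its augmentation ideal. Then $\fa/\fa^2$ has as basis the elements $v^{\otimes q}$, where $q=p^e$ and $v$ runs over the monomial basis of $V$. Modulo $\fa^2$ we have $(\sum c_vv)^{\otimes q}=\sum c_v^qv^{\otimes q}$. Since the matrix of $\varphi^*$ on $V$ has entries in $\bF_p[\xi_2,\xi_3,\ldots]$, it follows that $\fa/\fa^2\cong\bigoplus_{e\ge0}V^{(e)}$, with $V^{(e)}$ coming from $\Div^{p^e}(V)$. Thus the $l$th graded piece of the $\fa$-adic filtration on $\Div^n(V)$ is a quotient of a finite sum of modules $V^{(e_1)}\otimes\cdots\otimes V^{(e_l)}$ with $\sum p^{e_j}=n$. The last piece, with $l=n$, is the image of the norm map on $V^{\otimes n}$.

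Now $B^K$ is a tensor product of modules $\Div^n(V)$, and we give it the product filtration. The last piece is $\Nm_K(B)$, and every other piece involves fewer than $r$ factors.
\end{proof}

\subsection{Non-zero submodules are large}

\begin{lemma}\label{lem:typeI}
Suppose $B$ has type~I and $W$ is an equivariant module concentrated in degree~$0$. Then every non-zero submodule $N$ of $X(W)$ contains $\Nm(B\langle m\rangle\otimes w)$ for some $m$ and some non-zero $w\in W$.
\end{lemma}

\begin{proof}
Let $v=\sum_\alpha\epsilon_\alpha\otimes w_\alpha$ be a non-zero element of $N$, where $\epsilon_\alpha=\epsilon_{\alpha_1}\otimes\cdots\otimes\epsilon_{\alpha_r}$. Invariance means that $w_{\sigma\alpha}=\sigma w_\alpha$ for $\sigma\in S_r$. Pick $\beta$ with $w_\beta\ne0$. Given $f_1,\ldots,f_r\ge1$, take $\psi=x+\sum_{l=1}^rs_lx^{[p^{f_l}]}$. By \eqref{eq:F},
\[
\psi^*\epsilon_e=\epsilon_e+\sum_{l=1}^rs_l^{p^e}\epsilon_{e+f_l}.
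\]
Consider the coefficient of $\prod_ls_l^{p^{\beta_l}}$ in $\psi^*v$. Each of the $r$ tensor factors must supply a different one of the $r$ variables, and so this coefficient is
\[
\sum_{\sigma\in S_r}\sigma(\epsilon_{\beta+f})\otimes w_{\sigma\beta}=\Nm(\epsilon_{\beta+f}\otimes w_\beta).
\]
It belongs to $N$. We can thus take $w=w_\beta$ and $m=1+\max_l\beta_l$.
\end{proof}

We say that a $\Phi$-module $W$ is {\bf inert} if $\psi^*w\equiv w$ modulo $(s_1^2,\ldots,s_n^2)$ for all $w\in W$, whenever the elements $g_l$ in \eqref{eq:psi} belong to $\bD_+^2$. The module $F$ is inert by \eqref{eq:F}, and so is the $e$th twist of any module if $e\ge1$. Sums, tensor products and subquotients of inert modules are inert. The following lemma is the main step in the proof.

\begin{lemma}\label{lem:typeII}
Suppose $B$ has type~II and $W$ is an inert equivariant module. Then every non-zero submodule $N$ of $X(W)$ contains $\Nm(B\langle m\rangle\otimes w)$ for some $m$ and some non-zero $w\in W$.
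\end{lemma}

\begin{proof}
Let $v=\sum_\alpha x^{[\alpha]}\omega\otimes w_\alpha$ be a non-zero element of $N$, so that $w_{\sigma\alpha}=\sigma w_\alpha$ for $\sigma\in G$. Pick $\beta$ with $w_\beta\ne0$ and $|\beta|=\sum\beta_i$ maximal, and put $n=|\beta|+|a|$. We have $\beta_i+a_i\ge1$ for all $i$. We proceed in three steps.

{\it Step 1: polarization.} Let $g_1,\ldots,g_n\in\bD_+^2$ and let $\psi$ be as in \eqref{eq:psi}. Modulo the $s_l^2$ we have
\[
\gamma_k(\psi)=\sum_{T\subset[n],\ |T|\le k}x^{[k-|T|]}\prod_{l\in T}s_lg_l,\qquad\psi'=1+\sum_ls_lg_l',
\]
and $\psi^*$ fixes the $w_\alpha$. So only the terms of $v$ with $|\alpha|=|\beta|$ contribute to the coefficient of $s_1\cdots s_n$ in $\psi^*v$.

To write this coefficient down, call the variables of $\bD^{\otimes n}$ $y_1,\ldots,y_n$, and let $\partial_l$ be the derivative in $y_l$. For a map $c\colon[n]\to[r]$, let $c_*\colon\bD^{\otimes n}\to\bD^{\otimes r}$ be the substitution $y_l\mapsto x_{c(l)}$, and put
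\[
\partial_c=\prod_{i=1}^r\mathrm{e}_{a_i}\big(\partial_l:l\in c^{-1}(i)\big),\qquad\alpha(c)_i=|c^{-1}(i)|-a_i,
\]
where $\mathrm{e}_k$ is the $k$th elementary symmetric polynomial. For $f\in\bD^{\otimes n}$ define
\[
\rho(f)=\sum_cc_*(\partial_cf)\,\omega\otimes w_{\alpha(c)},
\]
the sum being over those $c$ for which $x^{[\alpha(c)]}\omega$ is a basis vector of $B$. All such $c$ are surjective. The coefficient of $s_1\cdots s_n$ in $\psi^*v$ is $a_1!\cdots a_r!\cdot\rho(g_1(y_1)\cdots g_n(y_n))$. As $a_i<p$, we conclude that $\rho(f)\in N$ for all $f\in(\bD_+^2)^{\otimes n}$.

{\it Step 2: the choice of $f$.} Fix $c_0$ with $\alpha(c_0)=\beta$. Using the diagonal ideals of $\bD^{\otimes n}$, put
\[
\fb=\prod_lI_l^2\cdot\prod_{l<l',\ c_0(l)\ne c_0(l')}I_{ll'}^3.
\]
If $a_i=0$, put $Q_i=1$. If $a_i\ge2$, choose distinct elements $l_1,\ldots,l_{a_i}$ of $c_0^{-1}(i)$ and put
\[
Q_i=(y_{l_1}-y_{l_2})^2\prod_{j=3}^{a_i}(y_{l_j}-y_{l_1}).
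\]
Then $\mathrm{e}_{a_i}(\partial_l:l\in c_0^{-1}(i))$ takes $Q_i$ to $-2$, which is non-zero since $p>a_i\ge2$. Let $Q=Q_1\cdots Q_r$. For $\theta\in\fb$ we have $\theta Q\in(\bD_+^2)^{\otimes n}$, and so $\rho(\theta Q)\in N$.

{\it Step 3: computation of $\rho(\theta Q)$.} Suppose $c(l)=c(l')$ for some pair with $c_0(l)\ne c_0(l')$. Each monomial of $\partial_c$ involves $\partial_l$ and $\partial_{l'}$ at most once, and the other derivatives preserve the powers of $I_{ll'}$. Hence $\partial_c(\theta Q)\in I_{ll'}$, and $c$ does not contribute. The remaining maps $c$ have the same fibers as $c_0$, so that $c=\sigma c_0$ with $\sigma\in S_r$.

For such a map, $Q$ is a product of $|a|$ linear forms in $\ker(c_*)$ and $\partial_c$ is homogeneous of order $|a|$. The Leibniz rule therefore gives $c_*(\partial_c(\theta Q))=c_*(\theta)\cdot\partial_cQ$, where $\partial_cQ$ is a scalar. If $\sigma\notin G$ then $a_{\sigma(i)}>a_i$ for some $i$, so $Q_i$ is differentiated too many times and $\partial_cQ=0$. If $\sigma\in G$ then $\partial_cQ$ is a non-zero scalar $\kappa$ that does not depend on $\sigma$. Thus
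\[
\rho(\theta Q)=\kappa\sum_{\sigma\in G}\sigma(c_{0*}(\theta)\,\omega)\otimes w_{\sigma\beta}=\kappa\Nm(c_{0*}(\theta)\,\omega\otimes w_\beta).
\]
Finally, $c_{0*}$ is a surjective ring homomorphism that maps each diagonal ideal occurring in $\fb$ onto a diagonal ideal of $\bD^{\otimes r}$. So $c_{0*}(\fb)$ contains a power of $J$, which completes the proof.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
We induct on size, the case $(0,0)$ being trivial. Let $Y$ be a standard module of weight $d$ and size $(s,b)\ne(0,0)$.

{\it Step 1: reduction to $B\otimes U$.} If $s=0$ then $Y=B\otimes U$, with $B$ of type~I and $U=\bk$. Suppose $s>0$, and let $e$ be the least of the $e_i$. Since $F/F^{(e)}$ is finite dimensional, $Y$ is built from $e$th twists of standard modules that have weight $d/p^e$, size at most $(s,b)$, and an untwisted density factor. By Proposition~\ref{prop:tame}, we may therefore assume $e=0$. Using \eqref{eq:iso}, we can replace each untwisted density factor by one of those allowed in type~II. The cost is a shift, together with some direct summands that are covered by the inductive hypothesis. It thus suffices to treat $B\otimes U$, where $B$ has type~II and $r$ factors, and $U$ is the product of $F^{\otimes b}$ and the twisted factors. Here $U$ is an inert standard module of weight $d-r$ and smaller size than $Y$.

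{\it Step 2: use of the inductive hypothesis.} Let $W$ be an equivariant subquotient of $\bk[G]\otimes U$. Then $W$ is $0$-tame in type~I and $(d-r)$-tame in type~II. In particular $W$ is noetherian, and $h_{X(W)}\in(z)_d^{-1}\bL$ by Lemma~\ref{lem:inv}(a). We claim that
\begin{equation}\label{eq:small}
X(W)/\Nm(B\langle m\rangle\otimes W)\text{ is $d$-tame for all $m\ge1$.}
\end{equation}
This module is an extension of $X(W)/\Nm(B\otimes W)$ by a quotient of $(B/B\langle m\rangle)\otimes W$. Both are built from standard modules of weight at most $d$ and smaller size than $Y$. For the first this follows from Lemma~\ref{lem:inv}(b). For the second it follows from Proposition~\ref{prop:diag} in type~II, and from the finiteness of $\dim F/F^{(m)}$ in type~I. This proves the claim.

{\it Step 3: noetherian induction.} We show that $X(W)$ is $d$-tame for every equivariant quotient $W$ of $\bk[G]\otimes U$. This will finish the proof, as $X(\bk[G]\otimes U)\cong B\otimes U$. By noetherian induction we may assume the statement for all proper equivariant quotients of $W$.

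Let $N$ be a non-zero submodule of $X(W)$. By Lemma~\ref{lem:typeI} or~\ref{lem:typeII} there is an $m$ for which
\[
W'=\{w\in W\mid\Nm(B\langle m\rangle\otimes w)\subset N\}
\]
is non-zero. This space is stable under $G$, and it is a submodule by Lemma~\ref{lem:colon}. The module $X(W)/X(W')$ embeds in $X(W/W')$, and so is $d$-tame. The module $X(W')/\Nm(B\langle m\rangle\otimes W')$ is $d$-tame by \eqref{eq:small}. As $N$ contains $\Nm(B\langle m\rangle\otimes W')$, it follows that $X(W)/N$ is $d$-tame.

We have shown that every proper quotient of $X(W)$ is noetherian, and so $X(W)$ is noetherian. Moreover, $h_N=h_{X(W)}-h_{X(W)/N}$ lies in $(z)_d^{-1}\bL$. Thus $X(W)$ is $d$-tame.
\end{proof}

\section{An embedding theorem for $\FSop$-modules}\label{s:embed}

\subsection{Statement of results}

The {\bf convolution} of two $\FSop$-modules is given by
\[
(M*N)(X)=\bigoplus_{X=X_1\sqcup X_2}M(X_1)\otimes N(X_2),
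\]
where a surjection acts by pulling back decompositions. Convolution is exact and $P_a*P_b=P_{a+b}$, so it preserves finite generation. More generally, for a functor $V$ on $(\FSop)^{r+1}$ we let $\Ind(V)(X)$ be the sum of the $V(X_0,\ldots,X_r)$ over all decompositions $X=X_0\sqcup\cdots\sqcup X_r$. The functor $\Ind$ is exact, and takes external tensor products to convolutions.

Let $\Omega_a(X)$ be the space of functions $X^a\to\bk$ that vanish on all tuples with a repeated entry. This is an $\FSop$-module under pull-back of functions, and $\Omega_0$ is the constant module. The indicator function of a tuple with distinct entries is pulled back from a set of size at most $a+1$, so $\Omega_a$ is finitely generated. A {\bf basic module with $r$ factors} is one of the form
\[
C*\Omega_{a_1}*\cdots*\Omega_{a_r},
\]
where $C$ is {\bf finite}, meaning that $\bigoplus_nC_n$ is finite dimensional. A basic module with $r$ factors is finitely generated, and its dimension in degree $n$ is $o((r+1)^n)$.

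\begin{theorem}\label{thm:embed}
Let $M$ be a finitely generated $\FSop$-module with $\dim M_n=o((d+1)^n)$. Then $M$ has a finite filtration whose graded pieces embed in basic modules with at most $d$ factors.
\end{theorem}

The proof takes the rest of this section. It uses the operators that duplicate a point.

\subsection{Rank}

Let $m\in M(X)$ and $u_1,\ldots,u_j\in X$. We define $u_1\cdots u_jm\in M(X\sqcup[j])$ to be the pull-back of $m$ along the map that is the identity on $X$ and sends $i$ to $u_i$. By linearity, this defines $\eta m$ for each homogeneous element $\eta$ of the tensor algebra on $\bk[X]$. Applying $\eta$ and then $\zeta$ is the same as applying $\eta\zeta$, and permuting the tensor factors of $\eta$ only permutes the new points. So the annihilator of $m$ is a {\bf symmetric ideal}, that is, a homogeneous two-sided ideal stable under permutations of tensor factors. For a surjection $f\colon Y\to X$ and $\eta$ in the tensor algebra on $\bk[Y]$, we have
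\begin{equation}\label{eq:nat}
\eta(f^*m)=(f\sqcup\id)^*(f(\eta)m).
\end{equation}

Put $X_+=X\cup\{0\}\subset\bk[X]$. An {\bf $r$-coloring} of $X$ is a surjection $c\colon X_+\to\{0,\ldots,r\}$ with $c(0)=0$. Let $\Sigma_c$ be the set of finite products, including the empty one, of differences $u-v$ with $u,v\in X_+$ and $c(u)\ne c(v)$. We say that $m\in M(X)$ is {\bf $c$-torsion} if some element of $\Sigma_c$ kills it. The $c$-torsion elements form a subspace. The {\bf rank} of $M$ is the supremum of those $r$ for which some element fails to be $c$-torsion for some $r$-coloring $c$. A non-zero module has rank at least~$0$, and we give the zero module rank $-1$.

\begin{lemma}\label{lem:tors}
Let $f\colon Y\to X$ be a surjection, let $m\in M(X)$, and let $c'$ be a coloring of $Y$.
\begin{enumerate}
\item If $c'$ does not factor through $f$ then $f^*m$ is $c'$-torsion.
\item If $c'=cf$ and $m$ is $c$-torsion then $f^*m$ is $c'$-torsion.
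\item If $c'=cf$, the map $f$ is injective on points of color $0$, and $f^*m$ is $c'$-torsion, then $m$ is $c$-torsion.
\end{enumerate}
In particular, a module generated in degrees $\le n$ has rank at most $n$.
\end{lemma}

\begin{proof}
We use \eqref{eq:nat} throughout. In (a) there are points $u,v$ of different colors with $f(u)=f(v)$, and $u-v$ kills $f^*m$. Part (b) holds because $f(\Sigma_{c'})=\Sigma_c$. In (c), a choice of section identifies $f^*$ with the action of some $\eta=u_1\cdots u_j$ in $\Sigma_c$. If $\zeta\in\Sigma_{c'}$ kills $f^*m$ then $f(\zeta)\eta\in\Sigma_c$ kills $m$. The last statement follows from (a).
\end{proof}

\begin{lemma}\label{lem:null}
Suppose $M$ has rank $r$. Let $c$ be an $r$-coloring of $X$, let $u,v\in X_+$ be distinct elements of the same color, and let $m\in M(X)$. Then $(u-v)^j\zeta$ kills $m$ for some $j\ge0$ and $\zeta\in\Sigma_c$.
\end{lemma}

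\begin{proof}
Suppose not. Then the annihilator of $m$ does not meet the monoid $\Sigma$ generated by $\Sigma_c$ and $u-v$. Enlarge it to a symmetric ideal $\fq$ that is maximal subject to not meeting $\Sigma$. Write $\langle\eta\rangle$ for the symmetric ideal generated by $\eta$, so that $\langle\eta\rangle\langle\zeta\rangle\subset\langle\eta\zeta\rangle$. If homogeneous elements $\eta$ and $\zeta$ lie outside $\fq$ then $\fq+\langle\eta\rangle$ and $\fq+\langle\zeta\rangle$ both meet $\Sigma$, and so $\eta\zeta\notin\fq$.

Declare two elements of $X_+$ equivalent if their difference lies in $\fq$. This relation strictly refines the partition by color, so it defines an $r'$-coloring $c'$ with $r'>r$. By the previous paragraph $\Sigma_{c'}$ does not meet $\fq$. Thus $m$ is not $c'$-torsion, which is a contradiction.
\end{proof}

\subsection{Polynomial functors}

We say that a functor $V$ on $(\FSop)^{r+1}$ is {\bf polynomial} if it satisfies the following two conditions.
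\begin{itemize}
\item[(P1)] For $1\le i\le r$, the space $V(X_0,\ldots,X_r)$ vanishes when $X_i$ is empty, and surjections in the $i$th variable induce injective maps.
\item[(P2)] There is an integer $a$ such that $V(X_0,\ldots,X_r)$ is always killed by every product of $a+1$ elements of $X_0$, acting in the $0$th variable, and for $1\le i\le r$ by every product of $a+1$ differences of elements of $X_i$, acting in the $i$th variable.
\end{itemize}

\begin{lemma}\label{lem:generic}
Let $M$ be a finitely generated module of rank $r\ge0$. Then there is a polynomial functor $V$ on $(\FSop)^{r+1}$ and a map $M\to\Ind(V)$ whose kernel has rank less than $r$. Moreover, there is a $k$ such that $\dim M_{k+j}\ge r^j$ for all $j\ge1$.
\end{lemma}

\begin{proof}
If $X_1,\ldots,X_r$ are non-empty then $X=X_0\sqcup\cdots\sqcup X_r$ has an evident $r$-coloring $c$, and we let $V(X_0,\ldots,X_r)$ be the quotient of $M(X)$ by its $c$-torsion. Otherwise we let it be zero. By Lemma~\ref{lem:tors}(b,c), $V$ is a functor satisfying (P1). By Lemma~\ref{lem:tors}(a), the quotient maps assemble to a map of $\FSop$-modules $M\to\Ind(V)$. An element of the kernel is torsion for every $r$-coloring, so the kernel has rank less than $r$.

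Suppose $M$ is generated in degrees $\le n$. A surjection $f$ out of $X$ factors through $\bigsqcup_if(X_i)$. Hence $V$ is generated by its values on tuples of sets of size at most $n$, and so by finitely many elements. By Lemma~\ref{lem:null}, each generator is killed by a power of each element of its set $X_0$, and by a power of each difference of elements of its set $X_i$. As annihilators are symmetric ideals, the generators are killed by all sufficiently long products of the kinds in (P2). By \eqref{eq:nat} the same then holds for all elements of $V$.

Finally, let $m\in M(X)$ have non-zero image in $V(X_0,\ldots,X_r)$, and choose $u_i\in X_i$ for $1\le i\le r$. Let $c'$ be a coloring of $X\sqcup[j]$ that extends $c$. By Lemma~\ref{lem:tors}(a,c), the element $u_{i_1}\cdots u_{i_j}m$ fails to be $c'$-torsion exactly when $c'$ gives the new points the colors $i_1,\ldots,i_j$. These $r^j$ elements are therefore linearly independent.
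\end{proof}

\begin{lemma}\label{lem:poly}
A polynomial functor $V$ has a finite filtration whose graded pieces embed in functors $C\boxtimes\Omega_{a_1}\boxtimes\cdots\boxtimes\Omega_{a_r}$, where $C$ is a union of finite $\FSop$-modules.
\end{lemma}

\begin{proof}
We induct on $r$. If $r=0$ then (P2) says that $f^*=0$ for each surjection $f\colon Y\to X$ with $|Y|>|X|+a$. Each element then generates a finite module, and we take $C=V$.

Suppose $r>0$. We write $X$ for $X_r$, which we may take to be non-empty, and omit the other variables; all constructions are functorial in them. Let $V^{\le j}(X)$ be the subspace killed by all products of $j+1$ differences of elements of $X$. By \eqref{eq:nat} these are subfunctors, with $V^{\le-1}=0$ and $V^{\le a}=V$. Fix $j$, and let $U(X)$ be the subspace of $V(X\sqcup[j])$ killed by $u-v$ for all $u,v\in X$. This too is a functor of $X$.

We claim that if $|Y|>|X|$ then all surjections $Y\to X$ induce the same map $U(X)\to U(Y)$. Two surjections with a common section act as $u_1\cdots u_k$ and $v_1\cdots v_k$ for some $u_i,v_i\in X$. The difference lies in the ideal generated by the $u_i-v_i$, so they induce the same map. Now, any two injections $X\to Y$ are joined by a chain of injections in which neighbors differ at a single point, and such neighbors are sections of a common surjection. The claim follows.

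Let $U_\infty=\varinjlim U([n])$. By the claim and (P1), there are canonical injections $U(X)\to U_\infty$ that are compatible with all surjections. As a functor of $X_0,\ldots,X_{r-1}$, the space $U_\infty$ is a direct limit of subfunctors of the $V(-,[n]\sqcup[j])$, and so is polynomial. Consider the map
\[
V^{\le j}(X)\to U_\infty\otimes\Fun(X^{2j},\bk)
\]
that takes $m$ to the function $(u_1,v_1,\ldots,u_j,v_j)\mapsto(u_1-v_1)\cdots(u_j-v_j)m$. It is natural by \eqref{eq:nat}, and its kernel is $V^{\le j-1}(X)$.

Filter $\Fun(X^{2j},\bk)$ by the subspaces of functions that vanish on all tuples with fewer than $i$ distinct entries. The $i$th graded piece is a sum of copies of $\Omega_i(X)$, one for each partition of $[2j]$ into $i$ blocks. Thus $V$ has a finite filtration whose graded pieces embed in functors of the form $U_\infty\boxtimes\Omega_i$, and we finish by applying the inductive hypothesis to $U_\infty$.
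\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
We induct on the rank $r$ of $M$, which is finite by Lemma~\ref{lem:tors}. Assume $M\ne0$. The last statement of Lemma~\ref{lem:generic} gives $r\le d$. The kernel of $M\to\Ind(V)$ is finitely generated of smaller rank, and so has a filtration of the required kind. By Lemma~\ref{lem:poly}, the image has a finite filtration whose graded pieces embed in modules $C*\Omega_{a_1}*\cdots*\Omega_{a_r}$, with $C$ a union of finite modules. These pieces are finitely generated, so we can replace $C$ by a finite submodule.
\end{proof}

\section{Cohomology}\label{s:coh}

\subsection{The operations}

In this subsection $\bk$ may be any commutative ring. Let $M$ be an $\FSop$-module and let $m\in M_n^{S_n}$. For a partition $\pi$ of a set $X$ into $n$ blocks, let $f_\pi\colon X\to[n]$ be any surjection whose fibers are the blocks, and put $\xi_\pi=\prod_{T\in\pi}\xi_{|T|}$. We define $\varphi^*m$ by letting its component at $X=[n']$ be
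\begin{equation}\label{eq:ops}
\sum_\pi\xi_\pi\cdot f_\pi^*(m).
\end{equation}
This makes $\Gamma^0$ a left exact functor from $\FSop$-modules to $\Phi$-modules.

The functor $M\mapsto M_n$ is exact. Its left adjoint $P_n\otimes_{\bk[S_n]}-$ is also exact, because $S_n$ acts freely on surjections to $[n]$, and so it preserves injectives. It follows that the right derived functors of $\Gamma^0$ are the functors $\Gamma^t$ of the introduction. These therefore take values in $\Phi$-modules, and their connecting maps are $\Phi$-linear.

One can describe the operators directly. Let $\pi$ be a partition of $[n']$ into $n$ blocks with $\xi_\pi=\mu$, and let $S_\pi\subset S_{n'}$ be its stabilizer. Then $\tau_\mu$ is the composite
\[
\rH^t(S_n,M_n)\to\rH^t(S_\pi,M_{n'})\to\rH^t(S_{n'},M_{n'})
\]
of the map induced by $f_\pi$ and the transfer. Indeed, both are maps of $\delta$-functors, and they agree for $t=0$. If there is no such $\pi$ then $\tau_\mu$ vanishes in degree $n$. In particular, the operators do not change under restriction of scalars.

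\subsection{The main theorem over a field}

The next two lemmas add the action of $\Phi$ to results from \cite{periodicity}.

\begin{lemma}\label{lem:kunneth}
We have $\Gamma^t(M*N)\cong\bigoplus_{i+j=t}\Gamma^i(M)\otimes\Gamma^j(N)$ as $\Phi$-modules.
\end{lemma}

\begin{proof}
For $t=0$, Frobenius reciprocity gives an isomorphism of graded vector spaces. It respects \eqref{eq:ops}, because a partition of $X$ whose blocks are divided into two classes is the same thing as a decomposition $X=X_1\sqcup X_2$ with a partition of each part. Now let $M\to I^\bullet$ and $N\to J^\bullet$ be injective resolutions. Then $I^\bullet*J^\bullet$ resolves $M*N$. In degree $n$ its terms are sums of modules induced from projective modules over Young subgroups, so they have no higher cohomology. Thus $\Gamma^\bullet(M*N)$ is computed by $\Gamma^0(I^\bullet)\otimes\Gamma^0(J^\bullet)$.
\end{proof}

\begin{lemma}\label{lem:omega}
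We have $\Gamma^0(\Omega_a)\cong\bD\,dx^a$. For each $t$ there is a finite dimensional $\Phi$-module $K^t$ with $\Gamma^t(\Omega_a)\cong K^t\otimes\bD\,dx^a$.
\end{lemma}

\begin{proof}
For $n\ge a$, the invariants of $\Omega_a([n])$ are spanned by the indicator function of the set of tuples with distinct entries. We match this with $x^{[n-a]}dx^a$. The value of \eqref{eq:ops} on a tuple of $a$ distinct points of $[n']$ is the sum of $\xi_\pi$ over those partitions into $n$ blocks that separate these points. By the product formula for exponential generating functions, this is the coefficient of $x^{[n'-a]}$ in $(\varphi')^a\gamma_{n-a}(\varphi)$. The first claim follows.

The inclusion of constant functions $\Omega_0\to\Omega_1$ induces the restriction map $\rH^t(S_n,\bk)\to\rH^t(S_{n-1},\bk)$. Its kernel $K^t$ is thus a $\Phi$-submodule of $\Gamma^t(\Omega_0)$. It is finite dimensional by Nakaoka's theorem \cite{nakaoka}. Extension by zero defines a map of $\FSop$-modules $\Omega_0*\Omega_a\to\Omega_a$, and so Lemma~\ref{lem:kunneth} gives a map of $\Phi$-modules
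\[
K^t\otimes\Gamma^0(\Omega_a)\to\Gamma^t(\Omega_a).
\]
For $a=0$ this is the transfer product $K^t\otimes\bD\to\bigoplus_n\rH^t(S_n,\bk)$. That this is bijective is a theorem of Dold \cite{dold}, in the form given by \cite[Proposition~3.2]{periodicity} and \cite[\S 3]{NSS}. As a sequence of representations, $\Omega_a$ is the convolution of $\Omega_0$ with the regular representation of $S_a$. On underlying vector spaces, the map for general $a$ is therefore a shift of the map for $a=0$, and so it is bijective too.
\end{proof}

\begin{theorem}\label{thm:field}
Let $M$ be a finitely generated $\FSop$-module with $\dim M_n=o((d+1)^n)$. Then $\Gamma^t(M)$ is $d$-tame for all $t$.
\end{theorem}

\begin{proof}
Let $I$ be a basic module with $r\le d$ factors. By the two lemmas, $\Gamma^t(I)$ is the tensor product of a finite dimensional module and $r$ density modules. It is thus $d$-tame by Theorem~\ref{thm:tame}.

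We now induct on $t$, for all $M$ at once, starting from $\Gamma^{-1}=0$. By Theorem~\ref{thm:embed} and the long exact sequence, we may assume that $M$ is a submodule of such a module $I$. Consider the exact sequence
\[
\Gamma^{t-1}(I/M)\to\Gamma^t(M)\to\Gamma^t(I).
\]
The module $I/M$ satisfies the hypotheses of the theorem, so both outer terms are $d$-tame. Hence so is the middle one.
\end{proof}

This proves Theorem~\ref{intro:main} over a field.

\begin{proof}[Proof of Corollary~\ref{intro:cor}]
The exponents that occur in a given element of $\bL$ are sums of boundedly many powers of $p$, and so have bounded digit sum. This gives the first claim. The series $z$, $\lambda_1(z^j)$ and $(1-z^j)^{-1}$ have $p$-automatic coefficients, and the $p$-regular power series form a ring containing the $p$-automatic ones \cite{AS}. So a non-zero integer multiple of $a(n)$ is $p$-regular, and hence $a(n)$ is.
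\end{proof}

\subsection{Local rings}

In this subsection $\bk$ is a noetherian local ring of residue characteristic $p$.

\begin{lemma}\label{lem:lift}
Let $B$ be a $\Phi$-module whose graded pieces are finitely generated over $\bk$, and let $\varpi$ be a non-unit of $\bk$. If $B/\varpi B$ is noetherian then so is $B$.
\end{lemma}

\begin{proof}
For a submodule $N$, let $N(j)$ be the image of $\{b\mid\varpi^jb\in N\}$ in $B/\varpi B$. This increases with both $N$ and $j$. Given an ascending chain $N_1\subset N_2\subset\cdots$, there is therefore an $i_0$ such that $N_i(j)=N_{i_0}(j)$ for all $i\ge i_0$ and all $j$, as in the proof of the Hilbert basis theorem. These equalities give $N_i\cap\varpi^jB\subset N_{i_0}+(N_i\cap\varpi^{j+1}B)$. Thus $N_i\subset N_{i_0}+\varpi^jB$ for all $j$, and Krull's intersection theorem in each degree gives $N_i=N_{i_0}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{intro:main}(a) and~\ref{intro:basis}(a)]
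Let $M$ be finitely generated. By noetherian induction, we may assume that Theorem~\ref{intro:main}(a) holds, for all $t$, for modules whose annihilator in $\bk$ is strictly larger than that of $M$. If the maximal ideal kills $M$ then we are in the case of a field. Otherwise, pick a non-unit $\varpi$ that does not kill $M$, and let $M'$ be the kernel of $\varpi$ on $M$. Multiplication by $\varpi$ on $\Gamma^t(M)$ factors as
\[
\Gamma^t(M)\to\Gamma^t(\varpi M)\to\Gamma^t(M).
\]
The cokernels of these two maps embed in $\Gamma^{t+1}(M')$ and $\Gamma^t(M/\varpi M)$, which are noetherian by the inductive hypothesis. So $\Gamma^t(M)/\varpi\Gamma^t(M)$ is noetherian, and Lemma~\ref{lem:lift} applies. Theorem~\ref{intro:basis}(a) is a special case, since the identification $\Gamma^0(\Omega_0^{*d})=\bD^{\otimes d}$ is valid over any ring.
\end{proof}

\begin{remark}\label{rmk:Z}
Over $\bZ$, the degree $n$ piece of $\bD_+/\bD_+^2$ is $\bZ/\ell\bZ$ whenever $n>1$ is a power of a prime $\ell$ \cite[\S 3.5]{dp}. Its torsion submodule thus has no finite exponent, and cannot be finitely generated over $\Phi$. So $\bD$ is not a noetherian $\Phi$-module over $\bZ$.
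\end{remark}

\subsection{Optimality}

We have $\Gamma^0(P_a)=\bD_+^{\otimes a}$, and the map $P_a\to P_b$ given by a surjection $[a]\to[b]$ induces multiplication of the factors in each fiber.

\begin{example}\label{ex:K}
Let $M$ be the kernel of $P_2\to P_1$. Then $\Gamma^0(M)$ is the kernel of the multiplication map $\bD_+\otimes\bD_+\to\bD_+$, whose cokernel is $F$. So for $n\ge2$ the dimension of $\rH^0(S_n,M_n)$ is $n-1$ if $n$ is a power of $p$, and $n-2$ otherwise.
\end{example}

\begin{proof}[Proof of Theorem~\ref{intro:sharp}]
Let $R$ be the span of the Hilbert series of the $\Gamma^0(M)$, for $M$ finitely generated. It is a ring by Lemma~\ref{lem:kunneth}. In view of Theorem~\ref{thm:field}, it suffices to show that $R$ contains $z$, each $(z)_d^{-1}$ and each $\lambda_b$. We obtain $z$ from the module that is $\bk$ in degree~$1$ and zero elsewhere. We obtain $(z)_d^{-1}$ from the $S_d$-invariants of $\Omega_0^{*d}$.

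For any map $f$ of finitely generated modules, the Hilbert series of the cokernel of $\Gamma^0(f)$ lies in $R$, because the kernel of $\Gamma^0(f)$ is $\Gamma^0(\ker f)$. Let $f\colon P_{b+1}\oplus\bigoplus_{\sigma\in S_b}P_b\to P_b$ be given by a surjection $[b+1]\to[b]$ and the maps $\sigma-1$. The cokernel of $\Gamma^0(f)$ is $\Sym^b(F)$, which has Hilbert series $\lambda_b$.
\end{proof}

\subsection{Two applications}

Let $Z(X)\subset\bC^X$ be the set of vectors for which no non-empty set of coordinates sums to zero. This is the complement of the resonance arrangement.

\begin{corollary}
For each $t$, the series $\sum_n\dim\rH^t_{S_n}(Z([n]),\bk)\,z^n$ of equivariant Betti numbers lies in $(z)_{d}^{-1}\bL$, where $d=2^t$.
\end{corollary}

\begin{proof}
Following \cite{PR}, we make $Z$ a functor on $\FS$ by summing coordinates along fibers. Its cohomology ring is generated in degree~$1$, where there is a basis indexed by the non-empty subsets of $X$ \cite{brieskorn}, and surjections act on this basis by inverse image. So $\rH^j(Z,\bk)$ is a subquotient of $\Omega_0^{*2^j}$. The singular cochains on $Z$ form a complex of $\FSop$-modules, and so there is a spectral sequence of $\Phi$-modules with terms $\Gamma^i(\rH^j(Z,\bk))$ that converges to the equivariant cohomology. Now apply Theorem~\ref{thm:field}.
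\end{proof}

By a {\bf Cauchy system} we mean a finite system of homogeneous linear equations with constant coefficients in finitely many unknown polynomials, in which each term is an unknown evaluated at the sums of some pairwise disjoint sets of variables. Examples are Cauchy's equation $f(y_1+y_2)=f(y_1)+f(y_2)$ and Lazard's equations for symmetric $2$-cocycles \cite{lazard}.

\begin{corollary}
If each unknown in a Cauchy system has at most $d$ arguments then the Hilbert series of the space of solutions lies in $(z)_d^{-1}\bL$.
\end{corollary}

\begin{proof}
The graded dual of $\bk[y_1,\ldots,y_a]$ is $\bD^{\otimes a}$. The transpose of one of the substitutions above sends each $x_i$ to some $x_j$ or to $0$, and so is $\Phi$-linear. The space of solutions is thus dual to a quotient $\Phi$-module of a finite sum of modules $\bD^{\otimes b}$ with $b\le d$. Now apply Theorem~\ref{thm:tame}.
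\end{proof}

\section{Homology}\label{s:hom}

\subsection{Overview}

The coinvariants of $P_a$ form a module over $\bk[x_1,\ldots,x_a]$, and maps between the $P_a$ act by setting variables equal. These maps are not linear over the ring of symmetric functions. In characteristic $p$, however, the Dickson invariants give a common ring of operators for all $a$ up to any given bound. Their $p$-power powers then act at the level of chains, by the argument that Quillen used for his $F$-isomorphism theorem \cite{quillen}.

\subsection{The chain algebra}

Fix $t\ge0$ and $e\ge1$, and let $\cC$ be the full subcategory of $\FS$ on $[1],\ldots,[e]$. For $X\in\cC$, consider the disjoint union over $n$ of the action groupoids of $S_n$ on $X^n$. Its nerve is a simplicial monoid under concatenation of words. So its normalized chains over $\bk$ form a differential graded algebra $E(X)$, which is a covariant functor of $X$. The words that use every letter give an ideal $E^+(X)$, which is a subfunctor. Both have an extra grading by $n$, which we call weight, and
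\[
E^+([a])=\bigoplus_{n}C_\bullet(S_n,P_a([n])),
\]
where $C_\bullet$ is the bar complex.

The homology of $E(X)$ is the tensor power, indexed by $X$, of the graded-commutative algebra $\bigoplus_n\rH_\bullet(S_n,\bk)$. In particular, $\rH_0(E(X))=\bk[x_u:u\in X]$ is central. By Nakaoka's theorem, each $\rH_j(E(X))$ is a finitely generated module over it, and hence so is its submodule $\rH_j(E^+(X))$.

Consider the polynomial
\[
\prod_v(T-v)^{p^{e-|X|}},
\]
where $v$ runs over the $\bF_p$-linear combinations of the $x_u$. A surjection $X\to Y$ is $p^{|X|-|Y|}$-to-one on these combinations, so it carries the polynomial for $X$ to that for $Y$. The non-leading coefficients thus give elements $\delta_1,\ldots,\delta_k$ of $\varprojlim_{\cC}\rH_0(E)$ that are homogeneous of positive weight. Each $x_u$ is a root of the polynomial. Hence, for any $q\ge1$,
\begin{equation}\label{eq:fin}
\rH_j(E^+(X))\text{ is a finitely generated $\bk[\delta_1^q,\ldots,\delta_k^q]$-module.}
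\end{equation}

Let $\overline{E}$ be the quotient of $E$ by the chains of degree greater than $t$ and their boundaries, and define $\overline{E}{}^+$ from $E^+$ in the same way. This kills the homology above degree $t$ and leaves the rest unchanged. The complex $\overline{E}$ is still an algebra, and $\overline{E}{}^+$ is a module over it.

\begin{lemma}\label{lem:quillen}
Let $q=p^t$ and let $\delta$ be one of the $\delta_i$. In the derived category of functors from $\cC$ to weight-graded vector spaces, there is an endomorphism of $\overline{E}{}^+$, homogeneous for the weight, that induces multiplication by $\delta^q$ on homology.
\end{lemma}

\begin{proof}
Let $R$ be the bar resolution of the constant functor $\bk$ on $\cC$. The complex of maps from $R$ to $\overline{E}$ is the total complex of the groups $\prod_{X_0\to\cdots\to X_i}\overline{E}(X_i)$. It is an algebra under the cup product. Filtering by $i$ gives a multiplicative spectral sequence whose second page consists of the groups $\rH^i(\cC,\rH_j(E))$ with $0\le j\le t$. The element $\delta$ lies in the term $i=j=0$ and is central. If a power $\delta'$ of $\delta$ survives to some page then $(\delta')^p$ survives to the next, by the Leibniz rule. Only the differentials $d_2,\ldots,d_{t+1}$ can be non-zero, so $\delta^q$ is a permanent cycle. It is therefore induced by a chain map $R\to\overline{E}$. The required endomorphism is
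\[
\overline{E}{}^+\xleftarrow{\ \sim\ }R\otimes\overline{E}{}^+\longrightarrow\overline{E}\otimes\overline{E}{}^+\longrightarrow\overline{E}{}^+,
\]
where the tensor products are pointwise.
\end{proof}

\subsection{Quasi-polynomiality}

\begin{proof}[Proof of Theorem~\ref{intro:hom}]
The value of $M$ on the empty set is a direct summand, which we discard. Choose an exact sequence $N_{t+1}\to\cdots\to N_0\to M\to0$ in which each $N_i$ is a finite sum of modules $P_a$ with $a\ge1$, and let $e$ bound the integers $a$ that occur. For a functor $L$ on $\cC$, let $N_\bullet(L)$ be the complex obtained by replacing each $P_a$ with $L([a])$. This makes sense because the maps $P_a\to P_b$ are the linear combinations of surjections $[a]\to[b]$. If $L$ is a complex of functors, we take the total complex.

In weight $n$, the complex $N_\bullet(E^+)$ computes the hyperhomology of $S_n$ with coefficients in $N_\bullet([n])$. In degree $t$ this is $\rH_t(S_n,M_n)$, and it is unchanged if we replace $E^+$ by $\overline{E}{}^+$. Consider the spectral sequence with first page
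\[
N_i(\rH_j(\overline{E}{}^+))\ \Longrightarrow\ \rH_{i+j}(N_\bullet(\overline{E}{}^+)).
\]
It depends functorially on $\overline{E}{}^+$ as an object of the derived category. By Lemma~\ref{lem:quillen}, multiplication by each $\delta_i^q$ on the first page therefore extends to an endomorphism of the spectral sequence. So all pages are modules over the polynomial ring on $k$ generators acting as $\delta_1^q,\ldots,\delta_k^q$, and all differentials are linear. The first page is finitely generated by \eqref{eq:fin}, and hence so is the last. Thus $\bigoplus_n\rH_t(S_n,M_n)$ has the Hilbert function of a finitely generated graded module over a polynomial ring with generators of positive weight. Such a function is eventually quasi-polynomial.
\end{proof}

\section{Open problems}\label{s:prob}

\newcounter{prob}
\newcommand{\prob}{\par\medskip\noindent\refstepcounter{prob}{\bf \arabic{prob}.}\ }

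\prob
Our proofs use noetherian induction and give no bounds. Can one bound the degrees of generators of $\Gamma^t(M)$, and the digit sum in Corollary~\ref{intro:cor}, in terms of $p$, $t$ and the degrees of a presentation of $M$?

\prob
What are the optimal degree and period in Theorem~\ref{intro:hom}? Can the period be taken independent of $t$?

\prob
Let $N$ be a finitely generated $\FI$-module and $M$ a finitely generated $\FSop$-module. Does the generating function of $\dim\rH^t(S_n,N_n\otimes M_n)$ lie in $\bigcup_d(z)_d^{-1}\bL$?

\prob
Let $M$ be a finitely generated $\FSop$-module over $\bZ_{(p)}$ and let $t>0$. Is the length of $\rH^t(S_n,M_n)$ a $p$-regular function of $n$?

\end{document}
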